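\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sll}{\mathsf{l}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ep}{\epsilon}
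\newcommand{\Db}{\mathrm{D^b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Special Lagrangian cycles and Bridgeland semistable objects on the mirror of $(\bP^1)^n$: the full parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau--Ginzburg mirror of $(\bP^1)^n$ carries an $(n+1)$-parameter family of holomorphic volume forms. For every $n$ and all parameters, we show that the periods define a stability condition on the wrapped Fukaya category for which the class of each semistable object is represented by a special Lagrangian integral cycle. Fan had constructed special Lagrangian representatives when at most one factor is geometric. In that range we also prove the converse, by classifying all special Lagrangian cycles of finite mass.
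\end{abstract}

\tableofcontents

\section{Introduction.}

Thomas and Yau \cite{TY} predicted that the existence of special Lagrangians is governed by an algebraic notion of stability, and Joyce \cite{Joyce} recast their prediction in terms of Bridgeland stability conditions \cite{Bri} on Fukaya categories. We study this problem on the mirror of $(\bP^1)^n$.

Let $\cD_n=H^0\mathrm{Tw}\,\mathcal W((\C^\times)^n,\mathfrak s_n)$ be the partially wrapped Fukaya category of the standard split symplectic form $\omega_n$ and the product stop. It is equivalent to $\Db((\bP^1)^n)$, with products of curves corresponding to external tensor products; see \cite{GPS} and \cite[Section~2.1]{Fan}. For $(\ba,c)\in\C^n\times\C$, put
$$
\Omega_{\ba,c}=\exp\Big(c+\sum_{i=1}^n\Big(z_i+\frac{e^{a_i}}{z_i}\Big)\Big)\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}.
$$

\begin{conj}[folklore; see {\cite[Section~1]{Fan}}]\label{conj}
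The periods of $\Omega_{\ba,c}$ are the central charge of a stability condition on $\cD_n$, whose semistable objects are those with a possibly singular special Lagrangian representative.
\end{conj}

For $n=1$ this is a theorem of Haiden, Katzarkov and Kontsevich \cite{HKK}. Call $a\in\C$ \emph{geometric} if the skyscraper sheaves of $\bP^1$ are stable for the resulting stability condition $\sigma_a$. Let $\cS_n\subset\C^n$ be the set of $\ba$ with at most one geometric entry.

\begin{thm}[{\cite[Theorems~1.3 and 3.1]{Fan}}]\label{thm:fan}
For $\ba\in\cS_n$ and $c\in\C$, the periods of $\Omega_{\ba,c}$ are the central charge of a stability condition on $\cD_n$ whose stable objects are the products of stable objects of the factors. Each is represented, up to isotopy, by a special Lagrangian product of curves.
\end{thm}

With two or more geometric entries, stable objects need not be products, and their special Lagrangians cannot be obtained from the one-dimensional case. Our main result covers these parameters too. We allow the singularities of geometric measure theory.

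\begin{defn}\label{def:slag}
A \emph{special Lagrangian cycle of phase $\phi$} for $(\omega,\Omega)$ is a locally integral $n$-current $T$ on $(\C^\times)^n$ with $\partial T=0$ and finite mass $\int_T|\Omega|$, such that $\omega$ vanishes and $e^{-i\pi\phi}\Omega$ is real and positive on almost every oriented tangent plane.
\end{defn}

The flat surface attached to $a_i$ has a convex core, and the product of the cores gives a closed subset $\bK^\circ\subset(\C^\times)^n$. Its Borel--Moore homology in degree $n$ is $K_0(\cD_n)$; see Section~\ref{sub:flat}.

\begin{thm}\label{thm:main}
For every $n$ there is an injective holomorphic map
$$
\C^n\times\C\longrightarrow\Stab(\cD_n),\qquad(\ba,c)\mapsto\sigma_{\ba,c},
$$
extending the family of Theorem~\ref{thm:fan}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The central charge is $Z(\bL)=\int_{[\bL]}\Omega_{\ba,c}$. Products of stable objects are stable, and for $c=0$ their phases add.
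\item For every $\sigma_{\ba,c}$-semistable object $\bL$ of phase $\phi$, there is a special Lagrangian cycle $T$ of phase $\phi$ for $(\omega_n,\Omega_{\ba,c})$, supported in $\bK^\circ$, with $[T]=[\bL]$.
\end{enumerate}
Part (ii) remains true if $\omega_n$ is replaced by any sum of positive area forms on the factors.
\end{thm}

The cycle $T$ is calibrated for a conformal multiple of the K\"ahler metric. It is therefore a smooth special Lagrangian submanifold, with multiplicities, outside a closed set of codimension at least two \cite{Alm}. Our second result answers the question about the converse raised in \cite[Remark~1.8(i)]{Fan}, under the finite mass condition that makes the period converge.

\begin{thm}\label{thm:converse}
Let $T$ be a special Lagrangian cycle of phase $\phi$ for $(\omega_n,\Omega_{\ba,c})$.
\begin{enumerate}[label=(\alph*)]
\item For every $\ba$, the cycle $T$ is supported in $\bK^\circ$.
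\item If $\ba\in\cS_n$, then $T$ is a finite sum of products of curves, each of which represents a stable object of phase $\phi$. In particular, every connected, properly embedded special Lagrangian submanifold of finite mass represents a stable object.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{thm:main}(ii), we replace each area form by point masses on a fine lattice. This degenerates $\cD_n$ over $\C[q]$, and semistable reduction gives a model of $\bL$ with semistable special fibre. The model defines a polyhedral sheaf, whose Lagrangian volume we bound independently of the lattice. From these sheaves we extract a limiting integral cycle. Finally we determine its phase at almost every point, by comparison with small test objects.

\begin{rmk}
Stoppa \cite{Sto1,Sto2} has related stability to special Lagrangians for particular objects in Landau--Ginzburg models and K3 surfaces. The use of integral currents in this problem was advocated by Y.~Li \cite{YLi}.

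Part (i) of Theorem~\ref{thm:main} is preparatory. Geometric stability conditions on $(\bP^1)^n$ were constructed from products of elliptic curves in \cite{CLi,LLL}, and stability with quiver or surface coefficients is studied in \cite{ALT,HKS}. Our inequality \eqref{eq:crofton} is modelled on an argument of Liu \cite{Liu}.

Proposition~\ref{prop:langton} is a version of Langton's theorem \cite{Lan}. Passing stability from a special to a generic fibre goes back to Haiden \cite{Hai}, and Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} treat models with semistable special fibre as harmonic representatives. They also formulate a sheaf-theoretic conjecture of the above type for tori. Our sheaves follow \cite{Tam,FLTZ}, and our test objects are the lenses of \cite{GV}.
\end{rmk}

\begin{rmk}
We do not prove all of Conjecture~\ref{conj}. Outside $\cS_n$, the cycle $T$ represents the class of $\bL$ in $K_0$. We do not equip $T$ with a brane structure that recovers the isomorphism class of $\bL$, and we do not prove that special Lagrangian branes are semistable there.
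\end{rmk}

\section{Preliminaries.}

\subsection{Flat geometry of the mirror.}\label{sub:flat}
The form $dw=\exp(z+e^a/z)\,dz/z$ makes $\C^\times$ a flat surface, whose completion has two cone points $0,\infty$ of infinite angle. We use the following facts from \cite[Section~2.3, Theorems~5.2 and 6.3]{HKK}. The \emph{core} $K$, the convex hull of the cone points, is a finite union of saddle connections and triangles. Every point has a unique nearest point in $K$. The $\sigma_a$-stable objects are the graded saddle connections and closed geodesics with rank one local systems, and $K_0(\cD_1)=H_1(K,\{0,\infty\})$. By \cite{Oka} there are two cases.
\begin{itemize}
\item If $a$ is not geometric, the stable objects are the shifts of $\cO(k)$ and $\cO(k+1)$ for some $k$, and $\phi(\cO(k+1))\ge\phi(\cO(k))+1$. Then $K$ consists of two saddle connections.
\item If $a$ is geometric, the stable objects are the shifts of line bundles and skyscraper sheaves. The closed geodesics sweep out a convex cylinder with one cone point on each boundary circle, and this is $K$. After dividing $dw$ by a period,
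\begin{equation}\label{eq:cyl}
K=\{w=x+\tau y: x\in\R/\Z,\ 0\le y\le1\},\qquad Z(\cO(-1)[1])=\tau,\quad Z(\cO)=1-\tau,
\end{equation}
with $\Im\tau>0$ and cone points at $(x,y)=(0,0)$ and $(0,1)$.
\end{itemize}
Put $\bK^\circ=\prod_i(K_i\setminus\{0,\infty\})$, so that $H_n^{BM}(\bK^\circ)=K_0(\cD_n)$. The parameter $c$ only rotates and rescales, so we work with $\Omega=dw_1\wedge\dots\wedge dw_n$.

On a Lagrangian plane $|\Omega|$ attains its maximum over all real $n$-planes. Hence, if $\theta_i$ are $1$-forms on the factors with $|\theta_i|\le C|dw_i|$, then $|\theta_1\wedge\dots\wedge\theta_n|\le C'|\Omega|$ on Lagrangian planes. Apply this to the closed forms obtained from $dw_i$ by cutting off its primitives near the cone points. Dominated convergence gives
\begin{equation}\label{eq:period}
\int_T\Omega=Z([T])
\end{equation}
for every Lagrangian cycle $T$ of finite mass supported in $\bK^\circ$.

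\subsection{Stability conditions.}
All stability conditions satisfy the support property. They deform uniquely with their central charges, by an amount controlled by the support constant \cite{Bri}. So two continuous families over a connected space with the same central charges agree if they agree at one point.

If $E$ has Harder--Narasimhan (HN) factors $A_i$ of phases $\phi_i$, put $m_\kappa(E)=\sum|Z(A_i)|e^{\kappa\phi_i}$ and $m=m_0$. These functions are continuous in the stability condition, and $m$ is subadditive in triangles \cite{Ike}. We need a slight variant of \cite[Lemma~6.4]{Bri}.

\begin{lemma}\label{lem:unique}
If $(Z,\cP)$ and $(Z,\cQ)$ satisfy $\cP(\phi)\subset\cQ(\phi-1,\phi+1]$ for all $\phi$, then $\cP=\cQ$.
\end{lemma}
\begin{proof}
Let $A$ be the part of $E\in\cP(\phi)$ of $\cQ$-phase $>\phi$. By orthogonality, $A\in\cP(>\phi-1)$ and $(E/A)[-1]\in\cP(\le\phi)$. So $A\in\cP(\phi-1,\phi]\cap\cQ(\phi,\phi+1]$, which forces $A=0$. The value of $Z(E)$ then gives $E\in\cQ(\phi)$.
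\end{proof}

\subsection{Sheaves and lenses.}\label{sub:lens}
Let $M$ be $\R^n$ or $\R^n/\Z^n$. We consider complexes of sheaves $F$ on $M\times\R_t$ whose microsupport has nonnegative $dt$-component \cite{KS,Tam}. Write $F(c)$ for the translate by $c$ in $t$. There are natural morphisms $\mathrm{tr}_b\colon F(-b)\to F$ for $b\ge0$. The \emph{reduced microsupport} is the set of $(x,p)$ such that $dt-p\,dx$ lies in the microsupport at some $(x,t)$.

Put $U_u=\{t<u(x)\}$. A \emph{lens} is a pair $(u,\psi)$ of $C^2$ functions on a box, with $\psi\ge0$ compactly supported. We identify it with the sheaf $B=\C_{\{u\le t<u+\psi\}}$. It defines persistence modules
$$
V^j_{u,\psi}(F)\colon\ c\mapsto H^j(U_{u+\psi+c},U_{u+c};F)=\Hom(B(c),F[j]).
$$
A persistence module is \emph{$b$-torsion} if its structure maps over length $b$ vanish. The module $V^j_{u,\psi}$ is $(\max\psi)$-torsion. Moving the two graphs by at most $b$ gives a $b$-interleaved module. By Verdier duality,
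\begin{equation}\label{eq:dual}
\Hom(F,B(c)[n+1-j])=H^j(\overline U_{u+\psi+c},\overline U_{u+c};F)^*,
\end{equation}
and the module being dualized is $b$-interleaved with $V^j_{u,\psi}(F)$ for every $b>0$.

Let $F$ be constructible for a polyhedral stratification. Let $\mu_F$ be $n$-dimensional measure on its reduced microsupport, weighted by the rank of the microlocal stalks, summed over $t$. Write $\#$ for the number of bars of a persistence module. For a ball $\Xi\subset\R^n$,
\begin{equation}\label{eq:morse}
\int_\Xi\#V^j_{u+\xi\cdot x,\psi}(F)\,d\xi\le C\,\mu_F(Z_\Xi).
\end{equation}
Here $Z_\Xi$ is the union of the graphs of $du+\xi$ and $d(u+\psi)+\xi$ over $\supp\psi$, for $\xi\in\Xi$, and $C$ depends only on a bound for the Hessians. Only stalks in degrees within $2n+2$ of $j$ need be counted.

Indeed, for almost every $\xi$ both graphs are transverse to the reduced microsupport. By microlocal Morse theory \cite[Sections~5.4 and 7.5]{KS}, the module jumps only at the corresponding critical values, by at most the rank of the stalk. Critical points outside $\supp\psi$ cancel. Now apply the area formula.

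\section{Product-type stability conditions.}

Algebras are either graded and free over $\C[q]$, with $\deg q=1$ and tensor products over $\C[q]$, or ordinary $\C$-algebras. Let $\cD(R)$ be the derived category of (graded) $R$-modules with finite-dimensional total cohomology. In the graded case, stability conditions are required to be invariant under the twist $\langle1\rangle$, which raises internal degrees. On the base ring we use $Z=\chi$, with modules in phase $0$.

Let $\sigma'=(Z',\cP')$ be a stability condition on $\cD(R)$. Let $\Pi$ be given by a finite quiver with relations, with every $e_u\Pi e_v$ free over the base ring. For $E\in\cD(R\otimes\Pi)$ put $E_v=e_vE$, and define
$$
\cP_0(\phi)=\{E:E_v\in\cP'(\phi)\text{ for all }v\}.
$$
This is a slicing. To see this, take the t-structures on the unbounded derived categories generated by $\cP'(>\phi)$ and by the objects $\Pi e_v\otimes\cP'(>\phi)$ \cite{AJS}. The functors $E\mapsto E_v$ are right t-exact by freeness and left t-exact by adjunction, so truncation is computed vertex by vertex. By Beck's theorem, the heart consists of the $\Pi$-modules in the corresponding heart of $\sigma'$.

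\begin{prop}\label{prop:product}
Let $\zeta_v\in\C^\times$ have phases in $[\beta_-,\beta_+]\subset(\alpha-\frac12,\alpha+\frac12)$. There is a unique stability condition $\sigma'\boxtimes\zeta=(Z,\cP)$ with $Z(E)=\sum\zeta_vZ'(E_v)$ and
\begin{equation}\label{eq:range}
\cP_0(\psi)\subset\cP[\psi+\beta_-,\psi+\beta_+]\quad\text{for all }\psi.
\end{equation}
It is continuous in $(\sigma',\zeta)$. An object $E$ lies in $\cP(\phi)$ if and only if it lies in the heart $\cP_0(\phi-\alpha-\frac12,\phi-\alpha+\frac12]$, and $\vartheta=\Im(e^{-i\pi\phi}Z)$ vanishes on $E$ and is nonpositive on its subobjects. For every $E$,
\begin{equation}\label{eq:crofton}
\sum_v\Re(e^{-i\pi\alpha}\zeta_v)\,m(E_v)\le m(E).
\end{equation}
\end{prop}

We call the description of $\cP(\phi)$ \emph{King's criterion}, after \cite{King}.

\begin{proof}
Assume $\alpha=0$. We first derive the three properties for any stability condition $(Z,\cP)$ whose slicing is at distance $<\frac12$ from $\cP_0$.

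Let $A$, of phase $\phi$, be the first HN factor of $E\in\cP_0(\psi)$. It is an extension of $E$ and $(E/A)[-1]$, so $A\in\cP_0(\phi-\frac12,\psi]$. Thus $Z(A)$ is a sum of vectors with phases in $(\phi-1,\psi+\beta_+]$, and $\phi\le\psi+\beta_+$. The lower bound in \eqref{eq:range} is dual.

The heart $\mathcal H=\cP_0(\phi-\frac12,\phi+\frac12]$ contains $\cP(\phi)$ and lies in $\cP(\phi-1,\phi+1)$. A subobject $A$ of $E\in\cP(\phi)$ is an extension of $E$ and $(E/A)[-1]$. So $A\in\cP(\phi-1,\phi]$ and $\vartheta(A)\le0$. Conversely, let $A$ be the part of $E\in\mathcal H$ of phase $>\phi$. Then $A\in\cP_0(>\phi-\frac12)$ and $E/A\in\cP_0(<\phi+\frac12)$, so both lie in $\mathcal H$. Since $\vartheta(A)>0$ unless $A=0$, the criterion follows.

By subadditivity and rotation of $\sigma'$, it suffices to prove \eqref{eq:crofton} for $E\in\cP(0)$. Let $E^\psi$, $|\psi|<\frac12$, be its $\cP_0$-factors. Write $Z(E^\psi)=a_\psi+ib_\psi$ and $r_\psi=\sum_v\Re(\zeta_v)m(E^\psi_v)$. Then
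$$
a_\psi=r_\psi/\cos\pi\psi-b_\psi\tan\pi\psi .
$$
King's criterion gives $\sum_{\psi>\psi_0}b_\psi\le0$ for every $\psi_0$, and $\sum b_\psi=0$. Summation by parts yields $\sum b_\psi\tan\pi\psi\le0$. Hence $Z(E)\ge\sum r_\psi$, which is \eqref{eq:crofton}.

Now deform along $\Re\zeta_v+is\Im\zeta_v$, $0\le s\le1$, starting from $\cP_0$. By \eqref{eq:crofton} the support constant is uniform, and by \eqref{eq:range} the distance from $\cP_0$ stays uniformly below $\frac12$. So the deformation reaches $s=1$. Uniqueness, twist invariance and continuity follow from Lemma~\ref{lem:unique}.
\end{proof}

\begin{rmk}\label{rmk:serre}
The proof applies equally to the subcategory of objects supported on a given set of vertices, using only the $\zeta_v$ at those vertices. By King's criterion, the inclusion of this subcategory preserves semistability. So does restriction of scalars from a quotient of $\Pi$. An iterated product does not depend on the order of the factors, since it is continuous in the charges and the claim is clear when they are aligned.
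\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We define $\sigma'\boxtimes\sigma_a$. Choose $k$ with $\cO(k)$ and $\cO(k+1)$ stable. Identify $\Db(\bP^1)$ with the derived category of the Kronecker quiver $0\rightrightarrows1$, with simple objects $\cO(k)[1]$ and $\cO(k+1)$. Let $\zeta_v$ and $\psi_v$ be their charges and phases.

If $|\psi_0-\psi_1|<1$, which includes the geometric case, use Proposition~\ref{prop:product}. If $\psi_0\le\psi_1$, which is the non-geometric case, put
\begin{equation}\label{eq:alg}
\cP(\phi)=\{E:E_v\in\cP'(\phi-\psi_v)\text{ for }v=0,1\}.
\end{equation}
This is a slicing by the argument given for $\cP_0$. The two definitions agree where both apply, by uniqueness.

Let $E'$ and $M$ be stable. We claim that $E'\otimes M$ is stable and that its phase $\phi$ is the sum of the phases. This is clear for \eqref{eq:alg}. In the geometric case we may take $M$ to be a module, of dimension $(d_0,d_1)$. Some matrix of arrows gives an isomorphism $M_0^{d_1}\to M_1^{d_0}$. For a skyscraper take a generic arrow; for a shift of $\cO(l)$ this expresses $\RHom(\cO(l+1),\cO(l))=0$.

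Normalize $\alpha=\phi=0$, and let $\beta$ be the phase of $M$. For a subobject $A\subset E'\otimes M$ put $r_v=\Re Z'(A_v)$. The matrix is injective on $A$, so $d_1r_0\le d_0r_1$. Semistability of $E'$ gives $\Im Z'(A_v)\le-r_v\tan\pi\beta$. Therefore
$$
\vartheta(A)\cos\pi\beta\le\sum_v\Im(e^{-i\pi\beta}\zeta_v)\,r_v\le0.
$$
If equality holds, each $A_v$ is semistable of the phase of $E'$. Then $A=E'\otimes M'$ for a submodule $M'$ of phase $\beta$, and $M'$ is $0$ or $M$. This proves the claim.

The claim gives \eqref{eq:range} for every choice of $k$, so the product is independent of $k$ and continuous in $a$. Iterating and acting by $c$ defines $\sigma_{\ba,c}$. As in Remark~\ref{rmk:serre}, the order of the factors is irrelevant. The central charge is the period by Fubini's theorem, so the map is holomorphic. It extends Fan's family by the uniqueness in \cite[Theorem~3.1]{Fan}.

Finally, tensoring filtrations by stable objects shows that a product is stable only if its factors are. So $\sigma_{\ba,c}$ determines the stable objects of each $\sigma_{a_i}$, their ratios of charges and their differences of phases. It therefore determines $\ba$, and then $c$.
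\end{proof}

\section{Semistable models.}

From now until Section~\ref{sub:end}, all factors are geometric. In the coordinates \eqref{eq:cyl}, we give each factor an area form $\rho\,dx\wedge dy$ with $\rho$ smooth and positive on all of $\R/\Z\times\R$. Constants do not depend on the integer $N$ below.

\subsection{Punctured cylinders.}
Consider one factor. Let $N$ be large and even, and put $\ep=1/N$. The \emph{punctures} are the pairs $(l,k)\in\Z^2$ with $-N\le k\le2N$ if $N\nmid l$, and $0\le k\le N$ if $N\mid l$. The puncture $(l,k)$ lies in \emph{column} $l$, at $w=\ep(l+k\tau)$. For $N\mid l$, we call $(l,0)$ and $(l,N)$ the lower and upper \emph{stops}.

Number the punctures lexicographically by $j\in\Z$. Put $n_j=\lceil N\rho(\ep l,\ep k)\rceil$ and $q_j=q^{n_j}$, except that $n_j=\infty$ and $q_j=0$ at stops. Place a vertex $v$ between punctures $v$ and $v+1$, with charge $\zeta_v=w_{v+1}-w_v$. These charges lie in a half-plane $x+\eta y>0$.

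Let $\Pi$ be the $\C[q]$-algebra whose modules are the diagrams, periodic under $l\mapsto l+N$,
$$
\sr_j\colon E_{j-1}\to E_j,\qquad\sll_j\colon E_j\to E_{j-1},\qquad\sr_j\sll_j=q_j,\quad\sll_j\sr_j=q_j.
$$
Give degree $0$ to $\sr_j$ if $k>N/2$ and to $\sll_j$ if $k\le N/2$. The opposite arrow has degree $n_j$, or $0$ at a stop. Let $A$ be the quotient of $\Pi$ by the arrow $\sll$ at the upper stop and the arrow $\sr$ at the lower stop. It is finite and free over $\C[q]$. At $q=1$ the arrows away from the stops are invertible, and $A$ becomes Morita equivalent to the Kronecker algebra. The charges add up to $\tau$ and $1-\tau$.

We put $\bA=A_1\otimes\dots\otimes A_n$ and give $\cD(\bA)$ the iterated product stability condition. By Remark~\ref{rmk:serre}, we may regard any one factor as the last, replace it by $\Pi$, and treat the others as coefficients $R$.

\subsection{Leaves.}
Let $I\subset\Z$ contain all $j\ll0$ and no $j\gg0$. Define $E_I\in\cD(R)$ as the homotopy limit of the zigzag formed by the $\sll_j$ for $j\in I$ and the $\sr_j$ for $j\notin I$. We suppress twists.

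For a slope $s\in\R$, let $\ell_s=\Re(e^{-i\pi\alpha}w)$ be the normalized positive multiple of $y-sx$. As $s$ increases through $\R$, the number $\alpha=\alpha(s)$ increases through an interval of length one. For generic $s$, the \emph{$s$-leaves} are the sets $I=\{j:\ell_s(w_j)<c\}$. The \emph{width} $|I|$ is the length of the interval of $c$ that gives $I$. We use two settings.
\begin{itemize}
\item In the \emph{periodic} setting $s<0$, and leaves are taken modulo the period.
\item In the \emph{finite} setting we fix a slab of fewer than $N$ consecutive columns, and consider objects supported at its interior vertices. Only the punctures of the slab are sorted by $\ell_s$, the two trivial leaves are omitted, and $s$ is arbitrary.
\end{itemize}
Let $\Pi^s$ and $\zeta^s$ be the algebra and the charges obtained by ordering the punctures by $\ell_s$. The next lemma holds for any positions of the punctures, provided that the original order is that of $\ell_s$ for $s\ll0$.

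\begin{lemma}\label{lem:reflect}
The functor $E\mapsto(E_I)$, indexed by the $s$-leaves, is an equivalence $\cD(R\otimes\Pi)\to\cD(R\otimes\Pi^s)$. In either setting it identifies $\sigma'\boxtimes\zeta$ with $\sigma'\boxtimes\zeta^s$. In particular,
\begin{equation}\label{eq:leaf}
\sum_I|I|\,m(E_I)\le m(E),
\end{equation}
and if $E$ is semistable then the phases of $E_I$ lie in an open interval of length one.
\end{lemma}
\begin{proof}
On the unrolled quiver, let $M_I$ be $\C[q]$ at each vertex, with $(\sll_j,\sr_j)=(1,q_j)$ for $j\in I$ and $(q_j,1)$ otherwise. For $I=\{j\le v\}$ this is the projective at $v$. In general $M_I$ is the homotopy colimit of the projectives along the zigzag, since at a vertex $v$ the maps pointing away from $v$ are invertible. So $M_I$ is perfect and $\RHom(M_I,E)=E_I$.

If $I$ and $J$ are nested, the non-invertible arrows in the zigzag for $(M_J)_I$ all point the same way. Hence $\RHom(M_I,M_J)=\C[q]$. The generators compose to generators along monotone chains, and to $q_j$ along $I,\,I\cup j,\,I$. So the $s$-leaves have derived endomorphism algebra $\Pi^s$. For $a<b$ outside $I$ there is an exact sequence
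$$
0\to M_{I\cup a}\to M_I\oplus M_{I\cup\{a,b\}}\to M_{I\cup b}\to0 .
$$
The new order is reached by finitely many such exchanges, so the $s$-leaves generate. This proves the equivalence.

By continuity we may perturb the punctures so that the exchanges occur one at a time as $\alpha$ increases. Consider one, at $\alpha_0$. It is the usual reflection at a vertex $v$: it replaces $E_v$ by $E'_v=\fib(E_{v-1}\oplus E_{v+1}\to E_v)$ and preserves $Z$. The old charges have phases in $[\alpha_0-\frac12,\alpha_0+\frac12)$, with $\zeta_v$ at the lower end. The new ones have phases in $(\alpha_0-\frac12,\alpha_0+\frac12]$.

Let $E$ be semistable of phase $\phi$ before the exchange. In the heart used in King's criterion, the cokernel of $E_{v-1}\oplus E_{v+1}\to E_v$ is a quotient of $E$ supported at $v$. So its phases are at least $\phi-\alpha_0+\frac12$. Together with \eqref{eq:range}, this puts all components of $E'$ in $\cP'[\phi-\alpha_0-\frac12,\phi-\alpha_0+\frac12]$. By \eqref{eq:range} again, the new phases of $E$ lie in $(\phi-1,\phi+1]$. Lemma~\ref{lem:unique} finishes the proof.
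\end{proof}

\subsection{Two mass inequalities.}
The first inequality bounds the mass by the leaves.

\begin{lemma}\label{lem:jensen}
In the finite setting, for $E\in\cD(R\otimes A)$ and $\kappa\in\R$,
$$
\log m_\kappa(E)\le\int\log\Big(2e^{\kappa\alpha}\sum_{s\text{-leaves }I}|I|\,m_\kappa(E_I)\Big)\,d\alpha .
$$
\end{lemma}
\begin{proof}
For $|\nu|<1$ move the punctures by $w\mapsto w+\nu\bar w$, and let $g(\nu)=m_\kappa(E)$. The central charge $Z_\nu$ is holomorphic in $\nu$.

By the support property, $g$ is locally a continuous selection among finitely many functions $\sum_\gamma|Z_\nu(\gamma)^{1-i\kappa/\pi}|$, where $\gamma$ runs through the classes of an HN filtration. These functions are smooth and their logarithms are subharmonic. Those selected arbitrarily near $\nu_0$ split the HN factors at $\nu_0$ into classes on the same rays. By homogeneity they have the same $1$-jet at $\nu_0$. So $g$ is $C^{1,1}$, and its Hessian agrees almost everywhere with that of the selected function. Thus $\log g$ is subharmonic.

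It is bounded above, because $E$ is an iterated extension of objects supported at single vertices. As $\nu\to e^{2\pi i\alpha}$ radially, the charge of the $s$-leaf $I$ tends to $2e^{i\pi\alpha}|I|$. By Lemma~\ref{lem:reflect} and continuity, $\log g$ tends to the integrand. Apply the sub-mean value inequality and Fatou's lemma.
\end{proof}

The second inequality bounds local invariants by the mass. Let $E$ be a complex of modules killed by $q$. For $e=(a,b)$ and a vertex $a\le v<b$, let $\sM_e(E)$ be the total complex of
\begin{equation}\label{eq:M}
\cdots\to E_{a-1}\oplus E_b\xrightarrow{\sr_a\oplus\sll_b}E_a\oplus E_{b-1}\xrightarrow{\sll_a\oplus\sr_b}E_{a-1}\oplus E_b\longrightarrow E_v,
\end{equation}
where the last map is given by the direct paths. This is the derived tensor product over $A/q$ with the right module spanned by the direct paths from $a,\dots,b-1$ to $v$. If $b$ is an upper stop, or $a$ is a lower stop, its terms are omitted.

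Fix $h\ge1$. We call $e$ \emph{short} if all lattice points within $10h$ of $a=(l,k)$ are punctures other than stops, and either $b=(l,k+1)$, or $b=(l+1,k+h')$ with $|h'|\le h$ and $v$ is the vertex $v_l$ between the two columns.

\begin{lemma}\label{lem:local}
Let $E$ be a complex of $\bA/q$-modules with finite-dimensional cohomology, in degrees $\le d$. Summing over short pairs modulo the periods,
$$
\ep^n\sum_{e_1,\dots,e_n}\dim H^j(\sM_{e_1}\cdots\sM_{e_n}E)\le C(h,j,d)\,m(E).
$$
\end{lemma}
\begin{proof}
The triangles $\sM_{(a,a+1)}\to\sM_{(a,b)}\to\sM_{(a+1,b)}$ reduce us to pairs in adjacent columns. The periodicity of \eqref{eq:M} gives a triangle $\sC_e\to\sM_e\to\sM_e[2]$. Here $\sC_e(E)$ is the cone of the map
$$
(E_a\oplus E_{b-1}\to E_v)\longrightarrow(E_{a-1}\oplus E_b\to E_v)
$$
given by $\sll_a\oplus\sr_b$ and by zero on $E_v$. By descending induction on the degree, it suffices to bound the cohomology of $\sC_{e_1}\cdots\sC_{e_n}E$. This follows by applying, in each factor in turn, the inequality
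\begin{equation}\label{eq:local}
\ep\sum_em(\sC_eE)\le C\,m(E).
\end{equation}

To prove \eqref{eq:local}, first move each puncture $(l,k)$ to $(l,k+f(l))$, for a bounded periodic function $f$. Along the linear path only the charges $\zeta_{v_l}$ change, with speed $O(\ep)$. Inequality \eqref{eq:crofton}, in the limit of the half-plane $x>0$, gives $\ep\sum_lm(E_{v_l})\le Cm(E)$. So $|\dot Z|\le C|Z|$ on semistable objects, and masses change by a bounded factor. For integer-valued $f$, apply \eqref{eq:leaf} to the moved punctures and let $s\to-1$. We obtain
\begin{equation}\label{eq:shear}
\ep\sum_{c\in\Z/N}m\big(E_{\{k+l+f(l)\le c\}}\big)\le C\,m(E).
\end{equation}

Fix $h'$ and the parity of $l$, say even. Let $g(l,k)$ be $k+l$ for even $l$ and $k+l-h'-1$ for odd $l$. Then $g(a)=g(b)$ for our pairs. Let $I_c$, respectively $I_c'$, consist of $\{g<c\}$ and the even, respectively odd, columns of $\{g=c\}$. Both families satisfy \eqref{eq:shear}. Each leaf is the fibre of a map $\bigoplus_lE_{u_l}\to\bigoplus_lE_{v_l}$, where $u_l$ is the vertex at which it crosses column $l$.

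For odd $l$, suppose that $b$ and $a'$ are punctures with $g=c$ in columns $l$ and $l+1$. Since $q=0$, the maps $\sr_b$, $\sll_{a'}$ and $\mathrm{id}_{E_{v_l}}$, extended by zero, form a chain map $E_{I_c}\to E_{I_c'}$. In the cone of the sum of these maps, the terms $E_{v_l}$ cancel. What remains contains the $\sC_eE$, for the short pairs with $g=c$, as independent direct summands.

The chain maps have different internal degrees. We therefore apply this to the sums of $L$ consecutive twists of the two leaves. The cone then contains $L-O(1)$ twists of each $\sC_eE$. Letting $L\to\infty$ gives $\sum_{g=c}m(\sC_eE)\le m(E_{I_c})+m(E_{I'_c})$, and \eqref{eq:local} follows.
\end{proof}

\subsection{Semistable reduction.}
A \emph{model} is a bounded complex $\cE$ of finitely generated graded $\bA$-modules. Its \emph{special fibre} is $\cE_0=\cE\otimes^L_{\C[q]}\C\in\cD(\bA)$, and its \emph{generic fibre} is $\cE|_{q=1}\in\Db((\bP^1)^n)$. Every object has a model, and every morphism lifts after a twist. For $G\in\cD(\bA)$ we have
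\begin{equation}\label{eq:vanish}
\Hom(\cE,G)=0\ \text{ if }\phi^-(\cE_0)>\phi^+(G),\qquad\Hom(G,\cE)=0\ \text{ if }\phi^-(G)>\phi^+(\cE_0)-1.
\end{equation}
In both cases $q$ acts injectively and nilpotently on the sum of these groups over all twists.

\begin{prop}\label{prop:langton}
Every semistable object of $\Db((\bP^1)^n)$ has a model whose special fibre is semistable of the same phase.
\end{prop}
\begin{proof}
Let $\cQ(\phi)$ consist of the objects with such a model of phase $\phi$. We show that $\cQ$ is a slicing. If $\cE_0$ has larger phase than $\cE'_0$, then $\Hom(\cE,\cE_0'\langle i\rangle)=0$ for all $i$. So $q$ is surjective on the finitely generated graded module $\bigoplus_i\Hom(\cE,\cE'\langle i\rangle)$, which must vanish.

For HN filtrations, take any model $\cE$. Let $Q$, of phase $\psi$, be the last HN factor of $\cE_0$, and put $G=\fib(\cE_0\to Q)$ and $\cE'=\fib(\cE\to Q)$. Multiplication by $q$ factors as $\cE\langle1\rangle\to\cE'\to\cE$, with cones $G$ and $Q$. The composite in the other order is also $q$, since $\Hom(\cE'\langle1\rangle,Q[-1])=0$ by \eqref{eq:vanish}. Hence there is a triangle
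$$
Q\langle1\rangle\to\cE'_0\to G.
$$
So neither the mass nor the range of phases increases, and $Q\langle1\rangle$ surjects onto the HN factor of $\cE_0'$ of phase $\psi$.

Iterate this step. Only finitely many classes and phases occur, by the support property. So eventually all these surjections are isomorphisms. After renumbering, we have models $\cE^{(i)}$ with special fibres $G\oplus Q\langle i\rangle$, and the system stabilizes in each internal degree. Let $\cE^{(\infty)}$ be its homotopy limit. For large $i$, the map $\cE^{(\infty)}_0\to\cE_0^{(i)}\to G$ is an isomorphism. By Nakayama's lemma $\cE^{(\infty)}$ is a model, and the cone of $\cE^{(\infty)}\to\cE^{(i)}$ has special fibre $Q\langle i\rangle$. Induction on the mass gives an HN filtration of the generic fibre, with phases in the range of those of $\cE_0$.

Thus $(Z,\cQ)$ is a stability condition, with support property inherited from $\cD(\bA)$. The bound on the phases shows that it is continuous in the charges $\zeta$. When the charges in each factor are aligned, it agrees with the product stability condition, since both have the modules as a single slice. So the two always agree.
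\end{proof}

\begin{lemma}\label{lem:trim}
If $\cE_0$ is semistable, then in each factor $\sr_j$ is invertible on $\cE_0$ for $k>N$, and $\sll_j$ is invertible for $k<0$.
\end{lemma}
\begin{proof}
Take a generic $s\in(-\ep,0)$ and an $s$-leaf $I$ containing two consecutive upper stops. The zigzag has zero arrows at these stops, so the part between them is a direct summand of $(\cE_0)_I$. This summand is an iterated extension of the objects $\fib(\sr_j)$, for $j\notin I$ between the stops. Their classes vanish, as $\sr_j$ is invertible on the generic fibre. By Lemma~\ref{lem:reflect} the summand has phases in an open interval of length one, so it is zero. As we lower the leaf, the punctures with $k>N$ leave $I$ one at a time, before either stop does. Hence each $\fib(\sr_j)$ vanishes. The case $k<0$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}

Fix a semistable object $E$ of phase $\phi$. For each $N$ choose a model $\cE$ as in Proposition~\ref{prop:langton}. Then $m(\cE_0)=|Z(E)|$. By \eqref{eq:range}, the cohomology of $\cE$ lies in degrees $(-d,d)$, for some $d$ independent of $N$.

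\subsection{From models to sheaves.}
In each factor put $P(x,y)=\int_{1/2}^y\rho(x,y')\,dy'$. The Darboux coordinates $(x,p=P)$ embed $\bK^\circ$ in $T^*(\R^n/\Z^n)$. The \emph{rays} are $\{x=0,\,p\ge P(0,1)\}$ and $\{x=0,\,p\le P(0,0)\}$, and their preimages in the product. Put $\hbar=\ep^3$.

Column $l$ occupies the interval $|x-\ep l|\le\ep/2$. A \emph{grid point} is a point whose coordinates are endpoints of columns. Suppose $I$ meets each column in an initial segment. Let $f_I$ be a piecewise linear function whose slope on each column is
$$
\ep^2\Big(\sum_{j\in I,\ k>N/2}n_j-\sum_{j\notin I,\ k\le N/2}n_j\Big),
$$
with the sums taken over that column. If $I$ ends at $(l,k)$ and the slope is finite, it equals $P(\ep l,\ep k)+O(\ep)$. These slopes cut the $(x,p)$-plane into \emph{cells}, one for each puncture, and outer regions above and below.

For $I=\{j\le v\}$ write $\varphi_v$. We set it equal to $-\infty$ on and beyond the nearest column of infinite slope on either side, and normalize $\sup\varphi_v=0$. Define a functor $\Phi$ from $\bA$-modules to sheaves on $\R^n/\Z^n\times\R$ by sending the projective $\bA e_{(v_1,\dots,v_n)}\langle i\rangle$ to the direct image of
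$$
\C_{U_\varphi},\qquad\varphi=\varphi_{v_1}(x_1)+\dots+\varphi_{v_n}(x_n)-i\hbar .
$$
The arrows $\sr_j$ and $\sll_j$ go to the inclusions in which $\varphi_{j-1}$ and $\varphi_j$ agree on the right and on the left, respectively. The element $q$ goes to $\mathrm{tr}_\hbar$.

The right adjoint $\Psi$ is given by the functors $R\Gamma(U_\varphi,-)$. A difference $\varphi-\varphi'$ is a sum of monotone functions, so $\{\varphi>\varphi'\}$ is empty or contractible. It is empty exactly when there is a corresponding path in $\bA$. Hence $\Phi$ is fully faithful on models. For a model $\mathcal M$, the stalk of $\Phi\mathcal M$ over a grid point is a graded piece of a component of $\mathcal M$, since there is a smallest $U_\varphi$ containing the point.

In any bounded range of degrees, $\Phi\mathcal M$ agrees with a finite complex of sheaves $\C_{U_\varphi}$, so \eqref{eq:morse} applies to it. Put $F_N=\Phi\cE$. Let $\mu_N$ be its measure in \eqref{eq:morse}, counting degrees $\ge-d-2n-2$ and omitting the $C\ep$-neighbourhood of the rays.

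\begin{lemma}\label{lem:measure}
The measures $\mu_N$ have bounded total mass and are supported within $O(\ep)$ of $\bK^\circ$. For any model $\mathcal M$ with cohomology in a fixed range of degrees, the analogous measure is at most $C\,m(\mathcal M_0)$ on a fixed small neighbourhood of any point of $\bK^\circ$.
\end{lemma}
\begin{proof}
In one factor, give an upper outer region the index of the next upper stop, and a lower one the index of the previous lower stop. The reduced microsupport of $\C_{U_{\varphi_v}}$ is the curve separating the regions of index $\le v$ from the others. So it contains an edge between regions $a<b$ exactly when $a\le v<b$. An inclusion induces an isomorphism on microlocal stalks if the two functions agree there, and zero otherwise.

Thus the microlocal stalk along the edge, summed over $t$, is the functor $\sM_{(a,b)}$ applied to the special fibre. Its distinguished vertex separates the punctures to the left of the edge from those to the right. Along a product of edges we get $\sM_{e_1}\cdots\sM_{e_n}$, up to a bounded shift.

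Near the core and away from the rays, edges have length $O(\ep)$ and give short pairs, for a fixed $h$. Lemma~\ref{lem:local} gives the bounds. For an edge with both sides above the core, Lemma~\ref{lem:trim} shows that the terms of \eqref{eq:M} belonging to $b$ are acyclic. Those belonging to $a$ reduce to $E_{a-1}$, which maps isomorphically to $E_v$. So $\sM_e(\cE_0)=0$. The same holds below the core.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $G$ be $\Phi\mathcal M$, or the cone of a map from $\Phi\mathcal M$ to a fixed lens. Suppose that the cohomology sheaf $\mathcal H^j(G)$ vanishes at $(x,t)$ whenever $x$ is a grid point and $t$ is just below a multiple of $\hbar$. Then $\mathrm{tr}_{C\ep}$ vanishes on $\mathcal H^j(G)$.
\end{lemma}
\begin{proof}
Join a given $x$ to a grid point $x'$ by a segment of length $O(\ep)$ on which each $\varphi$ is either finite or identically $-\infty$. Over this segment $G$ is built from sheaves $\C_{U_f}$ with $f$ uniformly Lipschitz. Its cohomology sheaves are therefore sheaves for a cone topology \cite[Section~3.5]{KS}. So $\mathrm{tr}_{C\ep}$ on a stalk over $x$ factors through a vanishing stalk over $x'$.
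\end{proof}

The functors $V^j$ have finite cohomological dimension. It follows that $V^j(F_N)$ is $O(\ep)$-torsion for $j\le-d$. For all $j$, it is $O(\ep)$-interleaved with $V^j(\tau_{>-d}F_N)$.

\subsection{Phases of lenses.}
Fix $(x_0,p_0)\in\bK^\circ$. A tuple $\alpha=(\alpha_i)$ determines a flat direction in each factor. Let $S(\alpha)$ be the diagonal matrix of their slopes $dp_i/dx_i$ at this point. Write $n_+$ for the number of positive eigenvalues. For a symmetric matrix $Q$, put
$$
\theta(Q)=\int\Big(\sum_i\alpha_i-n_+(S(\alpha)-Q)\Big)\,d\alpha_1\cdots d\alpha_n.
$$
We have $dw_i=(\tau_i/\rho_i)(dp_i-\varsigma_i\,dx_i)$, where $\varsigma_i=\partial_xP_i-\rho_i/\tau_i$ lies in the upper half-plane. The measure $d\alpha_i$ is the harmonic measure of $\varsigma_i$ on the line of slopes. The function $\frac1\pi\arg\det(\mathrm{diag}(\varsigma)-Q)$ is bounded and pluriharmonic, with boundary values $n_+(Q-S)$. So, with the graph of $Q$ oriented by $dx$,
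\begin{equation}\label{eq:phase}
\tfrac1\pi\arg\Omega|_{\mathrm{graph}(Q)}\equiv\theta(Q)+c_0\pmod 2,
\end{equation}
where $c_0$ depends only on the $\tau_i$.

\begin{prop}\label{prop:lens}
Let $\eta>0$. Let $u$ be a quadratic function with $du(x_0)=p_0$, whose Hessian $Q$ has nonzero principal minors. Let $\psi$ be semialgebraic, with sufficiently small Hessian and with support sufficiently close to $x_0$. Then $V^j_{u,\psi}(F_N)$ is $o(1)$-torsion as $N\to\infty$, unless
$$
-\eta\le j-1+\phi-\theta(Q)\le n+\eta .
$$
\end{prop}
\begin{proof}
Let $B$ be the lens and put $\cB=\Psi B$. Its graded pieces are
$$
R\Gamma(U_\varphi,B)=H^*(\{\varphi>u\},\{\varphi>u+\psi\}),
$$
computed in a small box around $\supp\psi$. Where $\partial_i\varphi$ lies above or below the slopes of the lens, these sets retract in the $x_i$-direction. This has three consequences.
\begin{enumerate}[label=(\arabic*)]
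\item $\cB$ is finite-dimensional and is supported in a thin slab in each factor.
\item In the slab, $\sr_j$ is invertible for cells above the slopes of the lens, and $\sll_j$ is invertible for cells below them.
\item The counit $\Phi\cB\to B$ is an isomorphism at the points in Lemma~\ref{lem:lip}. So all $V^j$ of its cone are $O(\ep)$-torsion.
\end{enumerate}

\step{The leaves of $\cB$.}
Choose a compact set of \emph{good} $\alpha$, of measure $>1-\eta'$, on which $S(\alpha)$ is finite and $S(\alpha)-Q$ is invertible. Shrink the lens accordingly. For good $\alpha$, consider an iterated leaf $\cB_{I_1,\dots,I_n}$.

If some $I_i$ passes above or below the lens throughout the slab, the leaf vanishes by (1) and (2). Otherwise each $I_i$ stays near our point. The leaf is then $\bigoplus_{c\in\hbar\Z}R\Gamma(U_{f+c},B)$ with $f=\sum f_{I_i}(x_i)$. Indeed, $f_{I_i}$ is the maximum of the translates of the $\varphi_v$ along the zigzag, and their values at each point are unimodal.

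The gradient of $f$ is within $O(\ep)$ of that of a smooth function $f_0$ with Hessian near $S(\alpha)$. So the critical points of $f-u$, and those of $f-u-\psi$, lie in boundedly many faces of the grid. Each face contains at most one, by the assumption on $Q$. After a generic small linear perturbation each contributes rank at most one, as $f$ is a sum of functions of one variable. Hence $c\mapsto H^*(U_{f+c},B)$ has boundedly many bars. It is $O(\ep)$-interleaved with the module for $f_0$, which has at most one bar, in degree $n_+(S-Q)$. Therefore
$$
N^j_\alpha=\hbar\sum|I_1|\cdots|I_n|\dim H^j(\cB_{I_1,\dots,I_n})
$$
is $O(1)$ for $j=n_+(S-Q)$, and $O(\ep)$ for other $j$.

\step{The phases of $\cB$.}
For all generic $\alpha$, only $0\le j\le2n$ occur, and $\sum_jN^j_\alpha\le\hbar\,m(\cB)$ by \eqref{eq:leaf}. Geometric means are superadditive, so iterating Lemma~\ref{lem:jensen} gives
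$$
\log\big(\hbar\,m_\kappa(\cB)\big)\le n\log2+\int\log\sum_jN^j_\alpha\,e^{\kappa(\sum\alpha_i-j)}\,d\alpha .
$$
For $\kappa=0$ the bad set can be absorbed into the left side, so $\hbar\,m(\cB)=O(1)$. For general $\kappa$ we then get
$$
\limsup_{N\to\infty}\hbar\,m_\kappa(\cB)\le Ce^{\kappa\theta(Q)+C_n\eta'|\kappa|},
$$
with $C$ independent of $\kappa$. Take $2C_n\eta'<\eta$ and let $\kappa\to\pm\infty$. The HN factors of $\cB$ with phase outside $(\theta(Q)-\eta,\theta(Q)+\eta)$ have total mass $o(1/\hbar)$.

Let $\cB'$ be an extension of such factors. We claim that each $V^i_{u,\psi}(\Phi\cB')$ is $o(1)$-torsion. On a stable factor $G$ the nilpotent map $q$ is zero, so the bars of $\Phi G$ have length at most $\hbar$. Also $m(G_0)\le2m(G)$. By \eqref{eq:morse} and Lemma~\ref{lem:measure}, for a small fixed ball $\Xi$,
$$
\int_\Xi\int_\R\dim V^i_{u+\xi\cdot x,\psi}(\Phi\cB')(c)\,dc\,d\xi\le C\hbar\,m(\cB')=o(1).
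$$
So the total length of the bars is $o(1)$ for some $\xi=o(1)$, and the claim follows.

\step{Conclusion.}
Suppose $j-1+\phi<\theta(Q)-\eta$. A map $B\to F_N[j]$ induces a map $\cB\to\cE[j]$. By \eqref{eq:vanish}, the latter factors through the part $\cB'$ of $\cB$ of phase $\le j-1+\phi$. By (3), the map $\mathrm{tr}_{C\ep}$ on $B$ lifts to $\Phi\cB$. So after this translation our map factors through $\Phi\cB'$, and a further translation by $o(1)$ kills it. The same bounds apply to all $B(c)$.

Suppose $j-1+\phi>\theta(Q)+n+\eta$, and put $i=n+1-j$. By adjunction and \eqref{eq:vanish}, a map $F_N\to B[i]$ factors through $\Phi\cB'[i]$, where $\cB'$ is now the part of phase $\ge\phi-i$. Apply \eqref{eq:dual} to $\Phi\cB'$ and then to $F_N$.
\end{proof}

\subsection{The cycle.}
The complex $F_N$ is in general unbounded, so it has no characteristic cycle. We construct a substitute by sampling it on a coarser random grid, in the spirit of the Federer--Fleming deformation theorem.

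Fix $\lambda>1$ with $\lambda>16|P_i(x,y)|$ for all $i$ and $|y|\le3$. Choose $C_0$ large in terms of $\lambda$, and $C_1$ large in terms of $C_0$. Let $1/\delta$ be a large integer. For each \emph{site} $g\in\delta\Z^n$, let $\beta_g$ be the cubic tensor B-spline supported in $|x-g|_\infty\le2\delta$. These functions are nonnegative and $C^2$, and they reproduce affine functions.

Choose independent uniform offsets $\theta_g\in\R/\delta^2\Z$, for $g$ modulo $\Z^n$. The \emph{nodes} are the points $(g,c)$ with $c\in\theta_g+\delta^2\Z$. A choice of one node over each site defines a function $\sum c_g\beta_g$. Let $\lfloor f\rfloor$ be the function given by the highest nodes on or below the graph of $f$.

An \emph{elementary lens} at $g$ is a lens $(\sum c_{g'}\beta_{g'},\delta^2\beta_g)$ whose nodes over $|g'-g|_\infty\le3\delta$ lie within $C_1\delta^2$ of an affine function. It depends only on these nodes, and its Hessians are bounded. Its \emph{position} is $g$ together with the gradient at $g$. We use only lenses at distance $\ge\sqrt\delta$ from the rays. Let $\nu$ be the measure that places the weight $\delta^n\sum_{j>-d}\dim\Hom(B,F_N[j])$ at the position of each elementary lens $B$.

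Taking expectations turns the sum over the lenses at $g$ into an integral over the heights of the nodes. Split the heights into an affine part $\xi\cdot x+c$ and a remainder of size $O(\delta^2)$. The affine part carries the measure $O(\delta^{-n-2})\,d\xi\,dc$, and bars have length at most $\delta^2$. So \eqref{eq:morse} bounds the expected $\nu$-measure of a set by a constant times the $\mu_N$-measure of its $C\delta$-neighbourhood. In degree $-d$ the bars have length $O(\ep)$, so the expected number of lenses with $\Hom(B,F_N[-d])\ne0$ is $O(\delta^{-n-2}\ep)$.

For $N$ large in terms of $\delta$, we can therefore fix offsets with three properties: $\nu$ has bounded mass; it is supported within $O(\delta)$ of $\bK^\circ$; and no elementary lens has cohomology in degree $-d$. By the last property, the Euler characteristic $\chi$, \emph{taken over degrees $>-d$}, is additive on extensions of elementary lenses.

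\step{Definition of the cycle.}
Let $f$ have Hessian bounded by $\lambda$. A \emph{band} around $f$ consists of an interval of nodes over each site of a region, straddling the graph of $f$ and within $3C_0\delta^2$ of it. For a subset $J$ of the band, let $f_J$ be given over each site by the node just below all elements of $J$, or by the top of the band if there are none. Define integers $a_J$ by M\"obius inversion:
$$
-\chi(U_{f_\emptyset},U_{f_J};F_N)=\sum_{\emptyset\ne J'\subset J}a_{J'}.
$$
For any site $g$ occurring in $J$, the number $a_J$ is a signed sum of Euler characteristics of elementary lenses at $g$. It vanishes if two sites of $J$ are at sup-distance $\ge4\delta$. Deleting a bottom node of the band leaves the other coefficients unchanged. Deleting a top node $o$ replaces $a_J$ by $a_J+a_{J\cup o}$.

Let $h_J$ be the lower boundary of the convex hull of $J$, regarded as a convex function. Let $N_J=\{(x,p,h_J(x)):p\in\partial h_J(x)\}$, oriented by the coordinate $p+x$. This is a polyhedral Legendrian cycle. Near a $1$-jet of an affine function $\ell$, put
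$$
\widetilde T=\sum_Ja_JN_J,
$$
using a band around $\ell$. Near this jet, $N_J$ is empty if $J$ has a node below $\ell$, and $N_{J\cup o}=N_J$ if $o$ is above $\ell$. Here $N_\emptyset=0$. So the definition is independent of the band, and the local cycles glue.

Let $T_\delta$ be the projection of $\widetilde T$ that forgets $t$. It is a Lagrangian integral cycle outside the $2\sqrt\delta$-neighbourhood of the rays. Each $N_J$ has mass $O(\delta^n)$ over a $\delta$-ball. So the mass of $T_\delta$ on a set is at most a constant times the $\nu$-measure of its $C\delta$-neighbourhood.

By the compactness theorem \cite[4.2.17]{Fed}, along a sequence $\delta\to0$, $N\to\infty$, we have $T_\delta\to T$ in the complement of the rays. The limit $T$ is a Lagrangian integral cycle of finite mass, supported in $\bK^\circ$. We may assume that $\mu_N+\nu$ converges to a measure $\mu$.

\begin{lemma}\label{lem:index}
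Let $u$ be quadratic, with Hessian $-\lambda'\mathrm{Id}$ for some $0<\lambda'\le\lambda$ and with generic linear part. Let $O'\Subset O$ be boxes, such that the graph of $du$ over $O$ stays away from the rays. Suppose that the elementary lenses within $C\delta$ of this graph over $O\setminus O'$ have weight zero. Let $\Sigma(u)$ be the sum of the Euler characteristics of the elementary lenses over $O'$ that $\lfloor u+c\rfloor$ traverses as $c$ runs through $\R$. Then the intersection number of $T_\delta$ with the graph over $O'$, counted by the sign of $d(p-\nabla u)$, is $-\Sigma(u)$.
\end{lemma}
\begin{proof}
For $c$ in a short interval, use one band extending at least $C_0\delta^2$ on both sides of $u+c$. It computes $\widetilde T$ near the $1$-jets of $u+c$. By hypothesis, only sets $J$ over $O'$ contribute. The $1$-jet of $u+c$ crosses $N_J$ once and positively, at $c=\min(h_J-u)$. So the number of crossings is the decrease of $\sum a_J$, summed over the $J$ with $h_J>u+c$. If we sum instead over the $J$ whose nodes lie above $u+c$, the decrease is the corresponding part of $-\Sigma(u)$.

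The difference of the two sums is independent of the band. Indeed, a top node $o$ lies at least $C_0\delta^2$ above the graph. On a segment of length $O(\delta)$ with weight $s$ at $o$, the concavity of $u$ costs only $O(s\lambda\delta^2)$. So $h_{J\cup o}>u+c$ if and only if $h_J>u+c$. The differences therefore telescope. They vanish for large $|c|$, where all elementary lenses have weight zero.
\end{proof}

\begin{prop}\label{prop:class}
We have $[T]=\pm[E]$.
\end{prop}
\begin{proof}
Let $\mathbf v\in\{0,1\}^n$ be a vertex of the product of Kronecker quivers. Take $u$ to be a generic small linear perturbation of $-\frac\lambda2|x-\mathbf v/2|^2$. Let $O'$ and $O$ be the boxes of half-widths $\frac16$ and $\frac14$ around $\mathbf v/2$. By the choice of $\lambda$, Lemma~\ref{lem:index} applies.

Consider $R\Gamma(U_{\lfloor u+c\rfloor}\cap(O\times\R),F_N)$. On $\C_{U_\varphi}$ this functor gives $H^*(O,\{\lfloor u+c\rfloor>\varphi\})$. Jumps at sites outside $O'$ do not change it, because there $\lfloor u+c\rfloor-\varphi$ decreases outwards. For $c\gg0$ it vanishes. For $c\ll0$ it is $\C$ if $\varphi$ is finite on $O$, and zero otherwise, so on $F_N$ it computes $E_{\mathbf v}$. Hence the intersection number is $\chi(E_{\mathbf v})$. Averaging over the linear part of $u$, this passes to the limit $T$.

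In each factor the graph is a steep transversal of the cylinder. For $v_i=0$ it crosses only the saddle connection of period $\tau_i$, and for $v_i=1$ only that of period $1-\tau_i$, with the same sign. These products form the basis dual to the simple modules, up to one overall sign.
\end{proof}

\subsection{The cycle has constant phase.}

\begin{prop}\label{prop:phase}
On almost every tangent plane of $T$, we have $\frac1\pi\arg\Omega\equiv\phi+c_0\pmod2$.
\end{prop}
\begin{proof}
At almost every point of $T$, its blow-ups converge to a positive multiple of an oriented Lagrangian plane $L$. By differentiation of measures, we may also assume that the $n$-dimensional blow-ups of $\mu$ converge to a finite multiple of Lebesgue measure on $L$. Move such a point to the origin, and write
$$
L=\{(x,p):x\in Y,\ p|_Y=Gx\},
$$
with $Y\subset\R^n$ a subspace and $G$ symmetric. If $Q|_Y-G$ is nondegenerate, put $\iota(Q)=n_+(Q|_Y-G)$.

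We use three such matrices. Let $Q^0=-\lambda'\mathrm{Id}$ with $\lambda'\in(0,1)$ generic. Let $Q^\pm$ be generic perturbations of $(G\pm\kappa)\oplus(\mp\kappa^{-1})$ on $Y\oplus Y^\perp$. Then $\iota(Q^-)=0$ and $\iota(Q^+)=\dim Y$. As $\kappa\downarrow0$, both graphs tend to $L$. By the definition of $\theta$, there is a number $\theta_L$ with
$$
\theta(Q^-)\to\theta_L,\qquad\theta(Q^+)\to\theta_L-\dim Y^\perp .
$$
Fix $\eta>0$, and fix $\kappa$ so that both errors are less than $\eta$. Take boxes $0\in O'\Subset O$. Choose a semialgebraic $\psi$ supported in $O$, equal to a constant $a>0$ near $\overline{O'}$, and $C^2$-small relative to the three matrices. Put $\psi_r=r^2\psi(x/r)$. Below, $r$ is small, and then $(\delta,N)$ is taken far along our sequence.

\step{Step 1: a long bar.}
Let $u=\frac12x\cdot Q^0x+r\xi\cdot x$, with $\xi$ in a small fixed ball. Over $r(O\setminus O')$, the graphs of $du$ and $d(u+\psi_r)$ sweep out a region of $\nu$-measure $o(r^n)$. By Markov's inequality and convergence of slices \cite[4.3]{Fed}, we can choose $\xi$ with three properties.
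\begin{itemize}
\item The elementary lenses near both graphs over $r(O\setminus O')$ have weight zero.
\item Those over $rO'$ have total dimension at most a constant independent of $r$.
\item The intersection number of $T_\delta$ with the graph of $du$ over $rO'$ is nonzero and has the sign $\varepsilon$ of $d(p-Q^0x)$ on $L$.
\end{itemize}
Then $c\mapsto H^{>-d}(U_{\lfloor u+\psi_r+c\rfloor},U_{\lfloor u+c\rfloor};F_N)$ has boundedly many bars. The integral of its Euler characteristic is $ar^2\Sigma(u)$. It is $O(\delta^2)$-interleaved with $V_{u,\psi_r}(F_N)$. By Lemma~\ref{lem:index}, $V^j_{u,\psi_r}(F_N)$ has a bar of length at least $r^2/C$, for some $j$ with $(-1)^j=-\varepsilon$.

\step{Step 2: the blow-up.}
Let $r\to0$. Translate $\tau_{>-d}F_N$ so that this bar starts at $t=0$, and rescale by $(x,t)\mapsto(x/r,t/r^2)$. Let $F$ be the ultraproduct of the resulting sheaves, that is, the colimit of their products over the members of a nonprincipal ultrafilter. It is a bounded complex on $\R^n\times\R$.

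Cohomology of open sets commutes with products, and cohomology of compact sets commutes with filtered colimits. Insert compact pairs between the open pairs that compute a lens. This shows that $V^i(F)$ is $b$-interleaved, for every $b>0$, with the ultraproduct of the modules $V^i$.

Call a degree $i$ \emph{essential} for a lens if $V^i(F)$ fails to be $b$-torsion for some $b>0$. Let $D^\pm$ be the sets of essential degrees for $(\frac12x\cdot Q^\pm x,\psi)$. Let $D^0$ be the set for the limit of the lenses in Step~1. Then $j\in D^0$. Since $N$ is chosen after $r$, Proposition~\ref{prop:lens} gives
\begin{equation}\label{eq:window}
\min D^-\ge\theta_L-\phi+1-2\eta,\qquad\max D^+-\dim Y\le\theta_L-\phi+1+2\eta .
\end{equation}

Consider a lens whose two gradient graphs avoid $L$. By \eqref{eq:morse} and the choice of the point, it has no essential degree. Its cohomology at level $c$ is the derived limit of that at the levels below $c$, so it vanishes. Small lenses compute the local cohomology groups that define the microsupport. Hence the reduced microsupport of $F$ lies in $L$.

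\step{Step 3: comparison of the three lenses.}
Write $\Delta_b$ for the cone of $\mathrm{tr}_b$, and take $b>\max\psi$. Over the complement of $Y$, the sheaf $F$ is constant in $t$. So $\Delta_bF$ is a sheaf $F'$ on $Y\times\R$. Put $t'=t-\frac12x\cdot Gx$. Every covector in the microsupport of $F'$ is either a multiple of $dt'$ or has no $dt'$-component \cite[Proposition~5.4.4]{KS}.

Near a nonzero covector of the second kind, $F'$ is microlocally isomorphic to a pullback from $Y$ \cite[Proposition~6.6.2]{KS}. Since $\Delta_{b'}$ kills pullbacks, $\Delta_{b'}F'$ has no microsupport near that covector for small $b'$. Now $\Delta_bF'$ is an iterated extension of translates of such cones. By compactness of a segment in $t$, it has no nonzero covectors of the second kind. So it is the pullback under $t'$ of a complex on $\R$ \cite[Proposition~5.4.5]{KS}.

For each of our three lenses, the functions $u+s\psi-\frac12x\cdot Gx$ on $Y$, $0\le s\le1$, have a single nondegenerate critical point, at which $\psi=a$. By Morse theory, the three modules $V^*(\Delta_b\Delta_bF)$ agree up to translation and a degree shift by $\iota(Q)$. As $b>\max\psi$, each application of $\Delta_b$ replaces a set $D$ of essential degrees by $D\cup(D-1)$. Consequently $\min D-\iota(Q)$ and $\max D-\iota(Q)$ are the same for the three lenses. By \eqref{eq:window},
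$$
|j-\iota(Q^0)-1-(\theta_L-\phi)|\le2\eta .
$$

\step{Step 4: the orientation.}
Let $L^-$ be $L$ with the limiting orientation of the graphs of $Q^-$. The sign of $d(p-Q^0x)$ on $L^-$ is $(-1)^{\iota(Q^0)}$. Hence $L=(-1)^{j-\iota(Q^0)-1}L^-$. Letting $\eta\to0$, we find that $\theta_L-\phi$ is an integer and $L=(-1)^{\theta_L-\phi}L^-$. By \eqref{eq:phase}, $L^-$ has phase $\theta_L+c_0$. So $L$ has phase $\phi+c_0$.
\end{proof}

\subsection{Semistable implies special Lagrangian.}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose first that all factors are geometric and the densities $\rho_i$ are smooth. By Proposition~\ref{prop:class}, after changing the sign of $T$ if necessary, $[T]=[E]$. The phase of $T$ is constant by Proposition~\ref{prop:phase}. By \eqref{eq:period} it equals $\phi$, and $\int_T|\Omega|=|Z(E)|$.

A positive area form on $\C^\times$ has a smooth density on $K\setminus\{0,\infty\}$, which may be singular at the cone points. Replace it by a smooth positive density on $\R/\Z\times\R$ that agrees with it on $K$ outside the $1/k$-neighbourhood of these points. We obtain cycles $T_k$ in $\bK^\circ$, of class $[E]$ and mass $|Z(E)|$. On each compact set they are eventually special Lagrangian for the original form. A subsequence converges to a locally integral cycle of finite mass. The conditions on $\omega$ and $\Omega$ in Definition~\ref{def:slag} are closed under weak limits. So is the class, which is detected by compactly supported forms.

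Finally, suppose that some factor is not geometric, and put it last. By \eqref{eq:alg}, $E$ is an extension of $E_0\boxtimes\cO(k)[1]$ and $E_1\boxtimes\cO(k+1)$, with $E_v$ semistable of phase $\phi-\psi_v$ or zero. By induction on $n$, the $E_v$ have special Lagrangian cycles $T_v$. Let $\gamma_0,\gamma_1$ be the two oriented saddle connections. Then $T_0\times\gamma_0+T_1\times\gamma_1$ is the required cycle.
\end{proof}

\section{Special Lagrangian implies stable.}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(a)]
Work in the last factor. Write $W=z+e^a/z$ and $\Omega=\Omega'\wedge dw$, and let $u$ be the flat distance to $K$. We first show that
\begin{equation}\label{eq:dist}
u\le C|e^W| .
\end{equation}
Outside a compact annulus, $|zW'|\ge1$. Follow the steepest descent of $\Re W$ from a point $z$, at unit speed for $|dz/z|$. While the path is outside the annulus, its flat length is at most $|e^{W(z)}|$. If it stays outside, it converges to a cone point. If it reaches the annulus, then $|e^{W(z)}|$ is bounded below, and the remaining distance to $K$ is bounded. This proves \eqref{eq:dist}.

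Let $g$ be a function on the last factor that is Lipschitz for the flat metric and satisfies $|g|\le Cu$. Then
\begin{equation}\label{eq:stokes}
\int_T\Omega'\wedge dg=0.
\end{equation}
To see this, multiply $g$ by compactly supported cutoffs with gradient $O(1/R)$ in the complete metric of $\omega_n$. By \eqref{eq:dist}, the error in Stokes' formula is $O(R^{-1}\int_T|\Omega|)$.

The complement of $K$ is a union of sectors at the cone points and half-strips perpendicular to the boundary edges. Let $g$ be the integral of $dw$ along the shortest path from $K$. On the sectors $dg=dw$. On a half-strip with unit normal $\mathbf n$, we have $dg=\mathbf n\,du=\frac12(dw+\mathbf n^2d\bar w)$. Over the dividing rays, either formula is valid on almost every tangent plane.

On a Lagrangian plane $|\Omega'\wedge d\bar w|\le|\Omega|$. So $\Re(\Omega'\wedge dg/\Omega)\ge0$, with equality only if $\Omega'\wedge dg=0$. Since $\Omega$ has constant phase on $T$, equation \eqref{eq:stokes} shows that $T$ has no mass over the closed sectors. It also shows that $\Omega'\wedge du=0$ on $T$ over the half-strips.

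A maximal half-strip is bounded by two sectors. Let $s$ be the coordinate along its base. Take $g=f(u)h(s)$, where $f\ge0$ is compactly supported in $(0,\infty)$, and $h$ equals $s$ on the strip and is cut off inside the two sectors. On $T$, the form $\Omega'\wedge dg$ is a nonzero constant times $f(u)\Omega$. By \eqref{eq:stokes}, $T$ has no mass over the half-strip either. The same argument applies in every factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
Suppose that the last factor is not geometric. By (a), $T$ is supported over the two disjoint open arcs $\gamma_0$ and $\gamma_1$. A Lagrangian plane tangent to $(\C^\times)^{n-1}\times\gamma_v$ contains the direction of $\gamma_v$. Since $T$ is closed, it is invariant along this direction. Hence $T=T_0\times\gamma_0+T_1\times\gamma_1$, where the $T_v$ are special Lagrangian cycles of dimension $n-1$.

As $\ba\in\cS_n$, repeating this reduces us to $n=1$. A closed integral $1$-current of constant direction is a sum of maximal geodesics. If it has finite mass, these are saddle connections or closed geodesics, and there are finitely many. They represent stable objects by \cite{HKK}, and their products are stable by Theorem~\ref{thm:main}(i). The gradings can be chosen so that the total phase is $\phi$.
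\end{proof}

\end{document}
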